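\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\tCDI}{(\mathrm{CDI})}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Decomposition of coset spaces and the cofinality of the stabilizer}
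\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Reid joins any compactly generated closed subgroup $H$ of a locally compact group $G$ to $G$ by a finite series of closed subgroups whose factors are compact, discrete or irreducible. We remove the local compactness of $G$ and find the exact hypothesis on $H$: every locally compact coset space $G/H$ has such a series if and only if $H$ is not the union of an ascending sequence of proper open subgroups. When $H$ is generated by a set that acts boundedly on $G/H$, we obtain an optimal bound on the length. No hypothesis on $H$ is needed if totally disconnected factors are allowed. As a consequence, every transitive group of $C^1$ diffeomorphisms of a connected $m$-manifold has a series of the original kind of length at most $2m$. Examples show that it is not enough for $G$ to be compactly generated, or for $G/H$ to be connected.
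\end{abstract}

\tableofcontents
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

Let $G/H$ be a \defbold{coset space}, by which we mean that $G$ is a Hausdorff topological group and $H$ is a closed subgroup. A \defbold{series} of length $n$ for $G/H$ is a sequence of closed subgroups
\[
H = H_0 \le H_1 \le \dots \le H_n = G,
\]
and its \defbold{factors} are the coset spaces $H_i/H_{i-1}$. A factor is \defbold{irreducible} if $H_{i-1} \neq H_i$ and no closed subgroup lies strictly between these two groups. Following C. D. Reid \cite{Reid}, we call the series a \defbold{$\tCDI$ factorization} if each factor is compact, discrete or irreducible. The model is the essentially chief series of a compactly generated locally compact group $L$, due to Reid and P. Wesolek \cite{RW}, which corresponds to the diagonal subgroup of $L \times L$.

Reid asks for conditions under which a group acting on a locally compact space admits such a factorization \cite[Problem~1.1]{Reid}. His main theorem \cite[Theorem~1.2]{Reid} provides one when $G$ is locally compact and $H$ is compactly generated. Its first step is from $H$ to $HR$, where $R$ is a compact normal subgroup with $G^\circ R/R$ a Lie group; the remaining factors are controlled by a prescribed compact identity neighbourhood. He also treats certain zero-dimensional coset spaces of other groups, those of ``type CG'' \cite[Proposition~3.20]{Reid}. Some hypothesis is necessary, since there are locally compact groups with no essentially chief series \cite[\S 2]{CW}.

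In this article only the space $G/H$ is assumed to be locally compact. Say that $S \subseteq G$ is \defbold{bounded} if there is an identity neighbourhood $W$ in $G$ such that $(S \cup S\inv)WH/H$ is relatively compact in $G/H$. Compact sets are bounded, and so are all sufficiently small identity neighbourhoods. We say that $G/H$ has \defbold{bounded type} if it is locally compact and there is a bounded set $S \subseteq H$ such that $H$ is not the union of an ascending sequence of proper subgroups containing $S$. Here is our main theorem.

\begin{thm}[See Section~\ref{sec:construction}]\label{thm:main}
Let $G/H$ be a coset space of bounded type and let $O$ be a bounded identity neighbourhood in $G$. Then $G/H$ has a series $(H_i)_{0 \le i \le n}$ in which every factor satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $H_{i-1} = \grp{H,H_i \cap O}$, so that $H_{i-1} \cap O = H_i \cap O$ and the factor is discrete;
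\item $H_i = \grp{H,H_i \cap O}$ and $H_i \subseteq OH_{i-1}$, so that the factor is compact;
\item $H_i = \grp{H,H_i \cap O}$ and the factor is irreducible.
\end{enumerate}
\end{thm}

If $G$ is locally compact, $H$ is compactly generated and $O$ is compact, then the groups $\grp{H,H_i \cap O}$ are compactly generated, as are their closed cocompact subgroups \cite[Proposition~2.C.8]{CH}. We thus recover Reid's theorem, without the initial step from $H$ to $HR$. Coset spaces of type CG also have bounded type.

A topological group has \defbold{uncountable cofinality} if it is not the union of an ascending sequence of proper open subgroups \cite[Definition~4.B.1]{Cornulier}. Examples include all compactly generated groups, all connected groups, and infinite powers of finite perfect groups with the discrete topology; a $\sigma$-compact locally compact group has this property exactly when it is compactly generated (see \cite[Remark~4.E.7]{CH}). Theorem~\ref{thm:main} applies whenever $H$ has uncountable cofinality, and no weaker hypothesis on the group $H$ will do.

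\begin{thm}[See Section~\ref{sec:converse}]\label{thm:iff}
For a Hausdorff topological group $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ has uncountable cofinality;
\item every locally compact coset space $G/H$, where $G$ is any Hausdorff topological group containing $H$ as a closed subgroup, has a $\tCDI$ factorization;
\item $(M \rtimes H)/H$ has a $\tCDI$ factorization for every totally disconnected locally compact (t.d.l.c.) group $M$ on which $H$ acts continuously by automorphisms.
\end{enumerate}
Moreover, a locally compact second-countable (l.c.s.c.) group $H$ is compactly generated if and only if (ii) holds for all l.c.s.c.\ groups $G$.
\end{thm}

When $H$ has a bounded generating set, the construction is quantitative.

\begin{thm}[See Sections~\ref{sec:construction} and~\ref{sec:long}]\label{thm:length}
In Theorem~\ref{thm:main}, suppose that $H$ is generated by a bounded set $S$. Put $E = S \cup S\inv \cup O \cup O\inv$ and choose an open symmetric identity neighbourhood $W$ such that $W^2 \subseteq O$ and $EWH/H$ is relatively compact. Let $d$ be the largest number of elements $y_1,\dots,y_d \in EW$ with $y_j \notin Wy_iH$ for $i \neq j$. Then $d$ is finite, and the series can be chosen with
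\[
n \le 3d-1.
\]
For every $d \ge 1$ there is an example, with $G$ a t.d.l.c.\ group, $S$ finite and $O = W$ a compact open subgroup, in which all $\tCDI$ factorizations of $G/H$ have length at least $3d-1$.
\end{thm}

If $O = W$ is a compact open subgroup, then $d$ is the degree of \cite[Definition~3.15]{Reid}, and for compact $S$ the upper bound can also be read off from Reid's proof.

For arbitrary $H$, we show that any obstruction to a $\tCDI$ factorization is confined to totally disconnected factors.

\begin{thm}[See Section~\ref{sec:construction}]\label{thm:general}
Let $G/H$ be any locally compact coset space and let $O$ be an identity neighbourhood in $G$. Then $G/H$ has a series in which each factor $H_i/H_{i-1}$ is totally disconnected, or irreducible, or compact with $H_i \subseteq OH_{i-1}$.
\end{thm}

This leads to an answer to Reid's problem for transitive smooth actions, with no assumption on the group or its stabilizers.

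\begin{cor}[See Section~\ref{sec:diffeo}]\label{cor:diffeo}
Let $\Gamma$ be a transitive group of $C^1$ diffeomorphisms of a connected manifold $X$ of dimension $m$. Then the $\Gamma$-space $X$ has a $\tCDI$ factorization of length at most $2m$. The bound is attained for every $m$.
\end{cor}

In Section~\ref{sec:other} we show that a $\tCDI$ factorization can fail to exist when $G$ is a compactly generated locally compact group, when $G$ is locally compact and $G/H$ is connected, and for an intransitive action of $\Zb$.

The outline of our construction, which alternates a maximal compact enlargement with an application of Zorn's lemma, is that of Reid's proof in the zero-dimensional case. Our thin factors and degree are adapted from \cite[\S\S 3.2--3.3]{Reid}. There are two main differences. Thinness is measured against an arbitrary identity neighbourhood, so that neither Van Dantzig's theorem nor the Gleason--Yamabe theorem is needed; and the induction on the degree is replaced by an argument with an ascending sequence of subgroups of $H$. Y. Cornulier used uncountable cofinality to obtain a finiteness result of a similar kind for commensurated subsets \cite[Proposition~4.B.2]{Cornulier}.

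\section{Preliminaries}

\subsection{Coset spaces and bounded sets}

Let $\Sub(G/H)$ denote the set of closed subgroups of $G$ that contain $H$. Take $B \le A$ in $\Sub(G/H)$, a subset $Y$ of $G$ and a symmetric identity neighbourhood $W$. We will often use the facts that
\[
A \cap YB = (A \cap Y)B \quad \text{and} \quad \ol{Y} \subseteq WY.
\]
Because the map $G \to G/B$ is open, $A/B$ is a closed subspace of the Hausdorff space $G/B$, and $\ol{YB}$ is the preimage of the closure of $YB/B$. If $YH/H$ is relatively compact in $G/H$, then $\ol{YB}/B$ is compact. In particular, if $O$ is bounded and $A \subseteq OB$, then $A/B$ is compact.

\begin{lem}\label{lem:bounded}
Let $G/H$ be a locally compact coset space.
\begin{enumerate}[(i)]
\item Subsets and finite unions of bounded sets are bounded. Compact subsets of $G$ are bounded, and $G$ has a bounded identity neighbourhood.
\item If $H$ is generated by a bounded set, or has uncountable cofinality, then $G/H$ has bounded type.
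\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. Choose an open symmetric identity neighbourhood $V$ with $V^2H/H$ relatively compact. Then $V$ is bounded. If $C \subseteq G$ is compact, then so is $(C \cup C\inv)\ol{VH}/H$, by continuity of the action. This proves (i). For (ii), take $S$ to be the generating set in the first case. In the second take $S = H \cap V$, and note that every subgroup of $H$ containing $S$ is open in $H$.
\end{proof}

Suppose that $G = M \rtimes H$, with the product topology. Then $\Sub(G/H)$ consists of the groups $N \rtimes H$, where $N$ is a closed $H$-invariant subgroup of $M$, and $(N' \rtimes H)/(N \rtimes H)$ is homeomorphic to $N'/N$. In this situation we describe series by their intersections with $M$.

Given locally compact groups $M_i$ with compact open subgroups $U_i$, the \defbold{local direct product} $\bigoplus_i (M_i,U_i)$ is the group of those $x \in \prod_i M_i$ with $x_i \in U_i$ for all but finitely many $i$. It is topologized so that the compact group $\prod_i U_i$ is open. Each element is the limit of its restrictions to finite sets of coordinates.

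\subsection{Two operations on subgroups}\label{sec:operations}

Let $O$ be an identity neighbourhood and let $A \in \Sub(G/H)$. Put
\[
A^O = \grp{H, A \cap O};
\]
this subgroup is open in $A$, and hence closed. Let $A^c$ be the preimage in $A$ of the connected component of the trivial coset in $A/H$.

\begin{lem}\label{lem:component}
We have $A^c \in \Sub(G/H)$. The space $A/A^c$ is totally disconnected, and it is discrete if $A/H$ is locally connected.
\end{lem}

\begin{proof}
The components of $A/H$ are closed and are permuted by $A$. So $A^c$ is closed, and it is the stabilizer in $A$ of a component. The fibres of the open map $A/H \to A/A^c$ are exactly the components. The preimage of a connected set under this map is therefore connected, so lies in one fibre. If $A/H$ is locally connected, then the fibres are open.
\end{proof}

If $\rho$ is either of the maps $A \mapsto A^O$ and $A \mapsto A^c$, then for $B \le A$ in $\Sub(G/H)$ we have
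\begin{equation}\label{eq:interior}
H \le \rho(B) \le \rho(A) = \rho(\rho(A)) \le A.
\end{equation}

\section{Existence of factorizations}

Throughout this section $G/H$ is a locally compact coset space. Chains are ordered by inclusion and are nonempty.

\subsection{Thin factors and the degree}

\begin{defn}
A pair $(E,W)$ of symmetric subsets of $G$ is \defbold{admissible} if $W$ is an open identity neighbourhood, $W \subseteq E$ and $EWH/H$ is relatively compact. Its \defbold{degree} $\deg(E,W)$ is the supremum of those $d$ for which there are $y_1,\dots,y_d \in EW$ with $y_j \notin Wy_iH$ whenever $i \ne j$. Given $B \le A$ in $\Sub(G/H)$, we say that $A/B$ is \defbold{$(E,W)$-thin} if
\[
A \cap EW \subseteq WB.
\]
\end{defn}

The relation $y' \in WyH$ is symmetric, because $W = W\inv$. If $A/B$ is $(E,W)$-thin and $B \le B' \le A' \le A$, then $A'/B'$ is also $(E,W)$-thin.

\begin{lem}\label{lem:thin}
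Let $(E,W)$ be admissible and let $\mc{C}$ be a chain in $\Sub(G/H)$.
\begin{enumerate}[(i)]
\item The degree of $(E,W)$ is finite. In any sequence $B_0 \le B_1 \le \cdots$ in $\Sub(G/H)$, at most $\deg(E,W)-1$ of the factors $B_k/B_{k-1}$ fail to be $(E,W)$-thin.
\item If $B = \bigcap \mc{C}$, then $A/B$ is $(E,W)$-thin for some $A \in \mc{C}$.
\item If $A = \ol{\bigcup \mc{C}}$, then $A/B$ is $(E,W)$-thin for some $B \in \mc{C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take an open symmetric identity neighbourhood $V$ with $V^2 \subseteq W$. By relative compactness, finitely many sets $VzH$ cover $EW$. Two elements $y,y'$ of the same set $VzH$ satisfy $y' \in WyH$, so the degree is finite.

Suppose that the factors with indices $k_1 < \dots < k_r$ are not thin. Put $y_0 = 1$ and choose $y_j \in (B_{k_j} \cap EW) \setminus WB_{k_j-1}$ for $1 \le j \le r$. For $i < j$ we have $y_iH \subseteq B_{k_j-1}$, and so $y_j \notin Wy_iH$. Thus $r+1 \le \deg(E,W)$.

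(ii) The set $Z = (\ol{EWB} \setminus WB)/B$ is compact and does not contain the trivial coset. The closed sets $A/B$, for $A \in \mc{C}$, form a chain whose intersection is the trivial coset. One of them is therefore disjoint from $Z$, and then $A \cap EW \subseteq WB$.

(iii) Since $A \subseteq W\bigcup\mc{C}$, the open sets $WB/H$, for $B \in \mc{C}$, cover the compact set $(A \cap \ol{EWH})/H$. They form a chain, so one of them suffices.
\end{proof}

Although $A \cap WB$ need not be a group, its stabilizer is one. For a fixed $W$, write
\[
\Sigma(A,B) = \{a \in A \mid a(A \cap WB) = A \cap WB\}.
\]
Since $1 \in A \cap WB$, we always have $\Sigma(A,B) \subseteq WB$.

\begin{lem}\label{lem:stabilizer}
Let $(E,W)$ be admissible and let $B \le B' \le A' \le A$ be elements of $\Sub(G/H)$.
\begin{enumerate}[(i)]
\item We have $A' \cap \Sigma(A,B) \le \Sigma(A',B')$.
\item If $A/B$ is $(E,W)$-thin, then $A \cap E \subseteq \Sigma(A,B)$ and $A^c \subseteq WB$.
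\end{enumerate}
\end{lem}

\begin{proof}
Let $P = A \cap WB = (A \cap W)B$. Then $A' \cap WB' = A' \cap PB'$, which gives (i).

For (ii), let $e \in A \cap E$. Then $eP \subseteq (A \cap EW)B \subseteq P$. The same holds for $e\inv$, so $eP = P$. In particular $\Sigma(A,B)$ contains $A \cap W$, and so is open in $A$. Being a union of right cosets of this subgroup, $P$ is clopen in $A$. As $PH = P$, the set $P/H$ is a clopen neighbourhood of the trivial coset in $A/H$. Hence $A^c \subseteq P$.
\end{proof}

\subsection{Chain conditions for bounded type}\label{sec:chain}

In this subsection we assume that $G/H$ has bounded type, as witnessed by the bounded set $S \subseteq H$. Let $O$ be a bounded identity neighbourhood. By Lemma~\ref{lem:bounded}(i) we can fix an admissible pair $(E,W)$ with
\begin{equation}\label{eq:pair}
E = S \cup S\inv \cup O \cup O\inv \quad \text{and} \quad W^2 \subseteq O.
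\end{equation}
The hypothesis of bounded type enters only through the next lemma.

\begin{lem}\label{lem:sequences}
\begin{enumerate}[(i)]
\item If $(B_k)_{k \ge 0}$ is an ascending sequence in $\Sub(G/H)$ and $A = \ol{\bigcup_k B_k}$, then $A^O \subseteq WB_k$ for some $k$.
\item If $(A_k)_{k \ge 0}$ is a descending sequence in $\Sub(G/H)$ and $B = \bigcap_k A_k$, then $A_k^O \subseteq WB$ for some $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together, setting $A_k = A$ for all $k$ in (i), and $B_k = B$ for all $k$ in (ii). Let $\Sigma_k = \Sigma(A_k,B_k)$. By Lemma~\ref{lem:stabilizer}(i), the groups $H \cap \Sigma_k$ form an ascending sequence.

Let $h \in H$. The pair $(E \cup \{h,h\inv\},W)$ is admissible, so by Lemma~\ref{lem:thin} the factor $A_k/B_k$ is thin with respect to this pair for all large $k$. For such $k$, Lemma~\ref{lem:stabilizer}(ii) gives
\[
\{h\} \cup S \cup (A_k \cap O) \subseteq \Sigma_k.
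\]
Thus the groups $H \cap \Sigma_k$ have union $H$, and contain $S$ from some point on. By the choice of $S$, they are eventually equal to $H$. For large $k$ we conclude that $A_k^O \le \Sigma_k \subseteq WB_k$.
\end{proof}

Bounded type is a condition on sequences, whereas Zorn's lemma requires arbitrary chains. A further compactness argument bridges the gap.

\begin{lem}\label{lem:chains}
Let $\mc{C}$ be a chain in $\Sub(G/H)$ with intersection $B$. Then $A^O \subseteq OB$ for some $A \in \mc{C}$.
\end{lem}

\begin{proof}
Suppose that for each $A \in \mc{C}$ there is $A' \in \mc{C}$ with $A^O \not\subseteq WA'$; necessarily $A' < A$. We then obtain a descending sequence $(A_k)$ with $A_k^O \not\subseteq WA_{k+1}$ for all $k$, contrary to Lemma~\ref{lem:sequences}(ii). So there is $A \in \mc{C}$ such that $A^O \subseteq WA'$ for every $A' \in \mc{C}$.

Let $a \in A^O$. The closed sets $aA'/B$, for $A' \in \mc{C}$, form a chain, and each of them meets the compact set $\ol{WB}/B$. Their intersection is the single point $aB$. Hence $a \in \ol{WB} \subseteq W^2B \subseteq OB$.
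\end{proof}

\subsection{Construction of the series}\label{sec:construction}

Fix a bounded identity neighbourhood $O$. We treat two cases at once.
\begin{itemize}
\item \emph{The bounded case}: $G/H$ has bounded type, with witness $S$, and $\rho(A) = A^O$.
\item \emph{The general case}: $G/H$ is any locally compact coset space, $S = \emptyset$ and $\rho(A) = A^c$.
\end{itemize}
In either case choose an admissible pair $(E,W)$ as in (\ref{eq:pair}), and put
\[
\mc{R} = \{A \in \Sub(G/H) \mid \rho(A) = A\}.
\]
By (\ref{eq:interior}), $\mc{R}$ has least element $H$ and greatest element $\rho(G)$, and it contains the closure of the union of each of its chains. We also have the following properties.
\begin{enumerate}[(a)]
\item If $\mc{C}$ is a chain in $\mc{R}$ with intersection $B$, then $A \subseteq OB$ for some $A \in \mc{C}$.
\item If $(B_k)_{k \ge 0}$ is an ascending sequence in $\mc{R}$, then $B_{k+1} \subseteq WB_k$ for some $k$.
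\end{enumerate}
In the bounded case, (a) is Lemma~\ref{lem:chains}, and (b) follows from Lemma~\ref{lem:sequences}(i) because $B_{k+1} = B_{k+1}^O \le A^O$. In the general case, both follow from Lemmas~\ref{lem:thin} and~\ref{lem:stabilizer}(ii).

\begin{lem}\label{lem:cover}
Let $T < A$ be elements of $\mc{R}$ with no element of $\mc{R}$ strictly between them. Then there is a closed subgroup $K$ with $T \le K \le A$ and $\rho(K) = T$, such that $A/K$ is irreducible or $A \subseteq OK$.
\end{lem}

\begin{proof}
Let $\mc{K}$ be the set of closed subgroups $K$ with $T \le K < A$. By (\ref{eq:interior}), each $K \in \mc{K}$ satisfies $\rho(K) = T$. If $\mc{K}$ has a maximal element $K$, then $A/K$ is irreducible. Otherwise, by Zorn's lemma, there is a chain $\mc{C}$ in $\mc{K}$ whose union $L$ is dense in $A$.

In the general case, Lemmas~\ref{lem:thin}(iii) and~\ref{lem:stabilizer}(ii) now give $K \in \mc{C}$ with $A = A^c \subseteq WK \subseteq OK$. In the bounded case no such chain exists. Indeed, we would have $L \cap O \subseteq T$, and hence $A \cap W \subseteq \ol{L \cap W} \subseteq T$. Then $L$ would be open as well as dense in $A$, so $L = A$ and $A = \grp{H, L \cap O} \le T$, which is false.
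\end{proof}

\begin{lem}\label{lem:step}
Let $T \in \mc{R}$ with $T \neq \rho(G)$. Then there are closed subgroups $T \le K \le A$ with $\rho(K) = T$ and $A \in \mc{R} \setminus \{T\}$, such that $A/K$ is irreducible or $A \subseteq OK$.
\end{lem}

\begin{proof}
Let $\mc{C}$ be a maximal chain in the nonempty set $\{A \in \mc{R} \mid A > T\}$ and let $L = \bigcap\mc{C}$. Then $\rho(L) \ge T$. If $\rho(L) = T$, take $K = L$ and obtain $A$ from (a). If $\rho(L) > T$, then the maximality of $\mc{C}$ implies that $A = \rho(L)$ is its least element, and that no element of $\mc{R}$ lies strictly between $T$ and $A$. Lemma~\ref{lem:cover} then applies.
\end{proof}

\begin{prop}\label{prop:series}
There is a series
\[
H = B_0 \le T_0 \le K_0 \le B_1 \le T_1 \le K_1 \le \dots \le B_r \le T_r \le K_r = G
\]
with the following properties.
\begin{enumerate}[(i)]
\item For $k \le r$ we have $B_k, T_k \in \mc{R}$, $T_k \subseteq OB_k$ and $T_k = \rho(K_k)$.
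\item For $k < r$, either $B_{k+1}/K_k$ is irreducible or $B_{k+1} \subseteq OK_k$.
\item For $k < r$ we have $B_{k+1} \not\subseteq WB_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $B_0 = H$. Given $B_k \in \mc{R}$, use Zorn's lemma to choose $T_k \in \mc{R}$ maximal subject to $B_k \le T_k \subseteq \ol{WB_k}$. Then $T_k \subseteq W^2B_k \subseteq OB_k$. If $T_k = \rho(G)$, put $K_k = G$ and stop. Otherwise apply Lemma~\ref{lem:step} to $T_k$, and call the resulting groups $K_k$ and $B_{k+1}$. Since $B_{k+1} \in \mc{R}$ and $B_{k+1} > T_k$, the maximality of $T_k$ yields (iii). By (b), the process cannot continue indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the series of Proposition~\ref{prop:series} in the bounded case. The factors $K_k/T_k$ satisfy condition (i) of the theorem, the factors $T_k/B_k$ satisfy (ii), and the factors $B_{k+1}/K_k$ satisfy (ii) or (iii).
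\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:length}]
Use the same series, with the generating set $S$ as witness. The number $d = \deg(E,W)$ is finite by Lemma~\ref{lem:thin}(i). Each group $B_{k+1} = \grp{S,B_{k+1} \cap O}$ is generated by its intersection with $E$. If $B_{k+1}/B_k$ were $(E,W)$-thin, then Lemma~\ref{lem:stabilizer}(ii) would give $B_{k+1} = \Sigma(B_{k+1},B_k) \subseteq WB_k$, contrary to Proposition~\ref{prop:series}(iii). So $r \le d-1$ by Lemma~\ref{lem:thin}(i), and the length of the series is $3r+2 \le 3d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After shrinking $O$ we may assume that it is bounded. Take the series of Proposition~\ref{prop:series} in the general case. The factors $K_k/T_k$ are totally disconnected by Lemma~\ref{lem:component}, and the other factors are of the two remaining kinds.
\end{proof}

\begin{rmk}
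A totally disconnected factor $A/B$ can always be resolved into irreducible factors if infinitely many are allowed, in the following sense. Let $\mc{C}$ be a maximal chain of closed subgroups from $B$ to $A$, and let $L < L'$ be members. Choose a compact open set $Z \subseteq A/B$ that meets $L'/B$ but not $L/B$. Let $K'$ be the intersection of the members of $\mc{C}$ whose images meet $Z$, and let $K$ be the closure of the union of the others. Then $K'/B$ meets $Z$ and $K/B$ does not. By maximality, $K$ and $K'$ belong to $\mc{C}$ and $K'/K$ is irreducible, with $L \le K < K' \le L'$.
\end{rmk}

\subsection{Transitive groups of diffeomorphisms}\label{sec:diffeo}

Let $X$ be a second-countable locally compact Hausdorff space and let $\Gamma \le \Homeo(X)$. In \cite[\S 1]{Reid}, a $\tCDI$ factorization of the $\Gamma$-space $X$ is a finite chain of closed invariant equivalence relations $R_i$, from equality to $X \times X$, such that each map $X/R_{i-1} \to X/R_i$ is proper, is locally injective, or admits no intermediate closed invariant equivalence relation. For coset spaces this agrees with the definition we have been using.

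If $\Gamma$ is transitive, then we can always pass to a coset space. Under uniform convergence on the one-point compactification, $\Homeo(X)$ is a Polish group acting continuously on $X$. Let $G$ be the closure of $\Gamma$ and let $H = G_x$ for some $x \in X$. By Effros' theorem (see \cite[Theorem~2.2.2]{BK}), the map $gH \mapsto gx$ is a homeomorphism from $G/H$ to $X$. The groups $\Gamma$ and $G$ preserve the same closed equivalence relations, so the factorizations of $X$ are those of $G/H$. Note that $G$ need not be locally compact.

Our manifolds are smooth, second-countable and without boundary. We use the following theorem, which is local and so applies in any manifold.

\begin{thm}[Repov\v{s}--Skopenkov--\v{S}\v{c}epin \cite{RSS}; see also \cite{Skopenkov}]\label{thm:RSS}
Let $Z$ be a locally compact subset of $\Rb^m$. Suppose that for all $y,z \in Z$ there are open neighbourhoods $V_y$ and $V_z$ in $\Rb^m$ and a $C^1$ diffeomorphism $V_y \to V_z$ taking $y$ to $z$ and $Z \cap V_y$ onto $Z \cap V_z$. Then $Z$ is a $C^1$ submanifold.
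\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:diffeo}]
Identify $X$ with $G/H$ as above, and use the general case of Section~\ref{sec:construction}. Given $A \in \Sub(G/H)$, the translates of the closed set $A/H$ partition $X$. Hence any element of $\Gamma$ that moves one point of $A/H$ to another preserves $A/H$. By Theorem~\ref{thm:RSS}, $A/H$ is a submanifold, so $A/A^c$ is discrete by Lemma~\ref{lem:component}.

If $T < A$ are elements of $\mc{R}$, then $T/H$ is a proper closed submanifold of the connected manifold $A/H$, and so has smaller dimension. Since $G \in \mc{R}$, there is an unrefinable chain in $\mc{R}$ from $H$ to $G$ with at most $m$ steps. Lemma~\ref{lem:cover} splits each step into a discrete factor and a factor that is compact or irreducible. This proves the upper bound.

For sharpness, let $X = \Rb^m$ and let $\Gamma$ be the group of all maps
\[
(x_i)_{1 \le i \le m} \mapsto \bigl(x_i + f_i(x_{i+1},\dots,x_m)\bigr)_{1 \le i \le m},
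\]
where the $f_i$ are smooth (so $f_m$ is a constant). As $\Gamma$ contains the translations, a closed invariant equivalence relation is given by the cosets of a closed subgroup $Z \le \Rb^m$; call such a subgroup a block. Let $V_j$ be the span of the first $j$ standard basis vectors $e_1,\dots,e_j$. Then $V_j$ and $V_{j-1} + \Zb e_j$ are blocks. If $z \notin V_j$, then the orbit of $z$ under the stabilizer of $0$ contains $z + V_j$. Hence every block either lies in $V_j$ or contains it.

If $Z < V_j < Z'$ are blocks, then $Z'/Z$ is not irreducible. It is not discrete, because $V_j/Z$ is connected and nontrivial, and it is not compact, because $Z'/V_j$ is a nontrivial closed subgroup of a real vector space. So each $V_j$ occurs in every $\tCDI$ factorization. Finally $V_j/V_{j-1}$ is not compact, discrete or irreducible, so the length is at least $2m$.
\end{proof}

\section{Obstructions to factorization}

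\subsection{Stabilizers of countable cofinality}\label{sec:converse}

\begin{prop}\label{prop:converse}
Let $H$ be a Hausdorff topological group that is the union of proper open subgroups $L_1 \le L_2 \le \cdots$. Then $H$ acts continuously by automorphisms on a t.d.l.c.\ group $M$ such that $(M \rtimes H)/H$ has no $\tCDI$ factorization. If $H$ is separable, then $M$ can be taken to be second-countable.
\end{prop}

\begin{proof}
Each set $I_n = H/L_n$ is infinite, since a finite transversal would lie in one of the groups $L_m$ with $m \ge n$. Choose distinct primes $p_1,p_2,\dots$ and finite $p_n$-groups $F_n$ whose derived lengths tend to infinity, for instance groups of unitriangular matrices. Let $M_n$ be the discrete direct sum of copies $U_{n,i}$ of $F_n$ indexed by $i \in I_n$, and let $H$ act on $M_n$ by permuting the summands. Write $U_n$ for the summand indexed by the trivial coset, and put
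\[
M = \bigoplus_{n \ge 1}(M_n,U_n), \qquad U = \prod_{n \ge 1} U_n.
\]
If $H$ is separable, then each $I_n$ is countable and $M$ is second-countable.

The group $L_m$ fixes the open subgroup $\prod_{n \ge m}U_n$ pointwise. So each element of $H$, acting coordinatewise, induces a continuous automorphism of $M$. Every left coset of $U$ has a representative $x \in \bigoplus_n M_n$. The stabilizer of $x$ in $L_1$ is open and fixes $xU$ pointwise. Hence the action of $H$ on $M$ is jointly continuous.

Let $N$ be a closed subgroup of $M$, let $x \in N$ and fix $n$. For $m \ge n$, choose an integer $k_m$ that is congruent to $1$ modulo $|F_n|$ and divisible by $|F_j|$ for all $j \le m$ other than $n$. Then $x^{k_m}$ converges to the element $x_n$ of $M_n$. So $x_n \in N$, and since $N$ is closed we obtain
\begin{equation}\label{eq:split}
N = \{x \in M \mid x_n \in N_n \text{ for all } n\}, \quad \text{where } N_n = N \cap M_n.
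\end{equation}

Now let $N \le N'$ be closed $H$-invariant subgroups of $M$ that give a compact, discrete or irreducible factor. We claim that
\begin{equation}\label{eq:commutator}
[N' \cap U_n, N' \cap U_n] \le N \cap U_n \quad \text{for all but finitely many } n.
\end{equation}
If the factor is discrete, then $N' \cap \prod_{n \ge m} U_n \le N$ for some $m$, and the claim follows. If it is irreducible, then by (\ref{eq:split}) we have $N_n \neq N'_n$ for only one $n$, as otherwise we could enlarge $N$ in a single coordinate to get an intermediate subgroup. Again the claim follows.

Suppose that the factor is compact. The open subgroups $C_m = \prod_{n < m}M_n \times \prod_{n \ge m}U_n$ ascend to $M$, so $N' \subseteq C_mN$ for some $m$. Fix $n \ge m$. Projecting to $M_n$ gives $N'_n \subseteq U_nN_n$, and then $H$-invariance gives $N'_n \subseteq U_{n,i}N_n$ for every $i \in I_n$. Choose distinct nontrivial cosets $i,j \in I_n$. Given $a,b \in N' \cap U_n$, there are $u \in U_{n,i}$ and $v \in U_{n,j}$ such that $ua, vb \in N$. Distinct summands commute, so $[a,b] = [ua,vb] \in N$. This proves (\ref{eq:commutator}).

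If there were a $\tCDI$ factorization of length $r$, then applying (\ref{eq:commutator}) to each factor would show that $U_n \cong F_n$ has derived length at most $r$ for all large $n$. This contradicts the choice of the groups $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lemma~\ref{lem:bounded} and Theorem~\ref{thm:main} show that (i) implies (ii). Statement (iii) is a special case of (ii), and it implies (i) by Proposition~\ref{prop:converse}.

Now let $H$ be an l.c.s.c.\ group. If it is compactly generated, then it satisfies (i). If not, then it is the union of an ascending sequence of compactly generated open subgroups, all of them proper. Proposition~\ref{prop:converse} then gives an l.c.s.c.\ group $G = M \rtimes H$ for which (ii) fails.
\end{proof}

\subsection{Coset spaces with no short factorization}\label{sec:long}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:length}]
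Fix $d \ge 1$ and consider the additive groups $Q = \Fb_2((t))$, $C = \Fb_2[[t]]$ and $D = Q/C$. Using subscripts for copies of these groups, let
\[
M = C_1 \oplus D_1 \oplus Q_1 \oplus C_2 \oplus D_2 \oplus Q_2 \oplus \dots \oplus Q_{d-1} \oplus C_d \oplus D_d.
\]
Call the summands $M_1,\dots,M_{3d-1}$ in this order, and put $P_i = M_1 \oplus \dots \oplus M_i$ and $P_0 = 0$. Let $U$ be the compact open subgroup generated by the summands $C_j$ and by the copy of $C$ inside each $Q_j$.

For $1 \le i < 3d-1$, define a continuous endomorphism $\phi_i$ of $M$ that maps $M_{i+1}$ into $M_i$ and is zero on the other summands, as follows. The map $C_{j+1} \to Q_j$ is the inclusion of $C$ in $Q$. The map $Q_j \to D_j$ is the quotient map. The map $D_j \to C_j$ sends $t^{-k} + C$ to $t^{k-1}$ for $k \ge 1$, so it is injective with dense image. Then $1 + \phi_i$ is an involutory automorphism of $M$ preserving $U$. For $1 \le j < d$, let $s_j$ act on $Q_j$ as multiplication by $t$, and trivially on the other summands. Let $S$ consist of all the automorphisms $1+\phi_i$ and $s_j$, let $H = \grp{S}$ with the discrete topology, and let $G = M \rtimes H$.

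Take $O = W = U$. The degree is then the number of $(U,H)$-double cosets that meet $EU$, which is the number of cosets of $U$ in $M$ that meet $\bigcup_{s \in S \cup S\inv}s(U)$. These are $U$ itself and one further coset for each $s_j\inv$. So the degree is $d$.

The groups $P_i$ are $H$-invariant. Let $N$ be any closed $H$-invariant subgroup of $M$; it is preserved by each $\phi_i$ and each $s_j-1$. If $N \cap Q_k \neq 0$, then $Q_k \le N$, because $N \cap Q_k$ is closed and invariant under multiplication by $t^{\pm 1}$. Applying the maps $\phi_i$, we find in turn that $D_k \le N$, that $C_k \le N$, and that $N \cap Q_{k-1} \neq 0$ if $k > 1$. By induction, $P_{3k} \le N$.

Next suppose that $N \not\le P_{3j-1}$, where $1 \le j < d$. For some $k \ge j$, there is an element of $N$ with a nonzero coordinate in $Q_k$, $C_{k+1}$ or $D_{k+1}$. Applying $s_k-1$, $\phi_{3k}$ or $\phi_{3k}\phi_{3k+1}$ respectively, we get $N \cap Q_k \ne 0$. Hence $P_{3j} \le N$.

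It follows that for each $j < d$, every $\tCDI$ factorization has consecutive terms $N$ and $N'$ with
\[
N \le P_{3j-1} < P_{3j} \le N'.
\]
Since $P_{3j}/P_{3j-1} \cong Q$, the factor $N'/N$ is neither compact nor discrete. It is therefore irreducible, so $N = P_{3j-1}$ and $N' = P_{3j}$. Each of the $d$ remaining intervals $P_{3j-1}/P_{3j-3} \cong C \oplus D$ is not compact, discrete or irreducible, and so requires at least two factors. The length is thus at least $(d-1) + 2d$.
\end{proof}

\subsection{Other hypotheses that do not suffice}\label{sec:other}

For the diagonal subgroup $H$ of $G = L \times L$, compact generation of $H$ is equivalent to that of $G$. In general the hypothesis cannot be moved from $H$ to $G$.

\begin{example}
\emph{There is a compactly generated soluble t.d.l.c.\ group $G$ with a coset space that has no $\tCDI$ factorization.}

Let $M = \bigoplus_{i \in \Zb}(\Qb_p,\Zb_p)$, and for $J \subseteq \Zb$ let $M_J$ be the group of elements supported on $J$. Let $t_i$ multiply the $i$-th coordinate by $p$, let $\Lambda = \grp{t_i \mid i \in \Zb}$ and let $\sigma$ be the shift. Give $\Lambda \rtimes \grp{\sigma} \cong \Zb \wr \Zb$ the discrete topology and put
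\[
G = M \rtimes (\Lambda \rtimes \grp{\sigma}), \qquad H = M_{\{0\}} \rtimes \Lambda.
\]
Then $G$ is generated by the compact set $\Zb_p^{\Zb} \cup \{t_0,\sigma\}$.

If $x \in M$ and $x_i \neq 0$, then $t_ix - x$ is a nonzero element of $M_{\{i\}}$, and its $\grp{t_i}$-orbit generates a dense subgroup of $M_{\{i\}}$. So the closed $\Lambda$-invariant subgroups of $M$ are the groups $M_J$. For $A \in \Sub(G/H)$, write $A \cap M = M_{J(A)}$. This group is normal in $A$, and $0 \in J(A)$. No nonempty finite subset of $\Zb$ is invariant under a nontrivial shift, so if $J(A)$ is finite, then $A \le M\Lambda$ and hence $A = M_{J(A)}\Lambda$.

Any series for $G/H$ has consecutive terms $B \le A$ with $J(B)$ finite and $J(A)$ infinite. Choose $i \in J(A) \setminus J(B)$ and put $K = M_{J(B) \cup \{i\}}\Lambda$. Then $B < K < A$ and $K/B$ is homeomorphic to $\Qb_p$. So $A/B$ is not compact, discrete or irreducible.
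\end{example}

The totally disconnected factors in Theorem~\ref{thm:general} cannot be avoided by assuming that $G/H$ is connected.

\begin{example}
\emph{There is a connected coset space of an l.c.s.c.\ group that has no $\tCDI$ factorization.}

Let $M = \bigoplus_{\Nb}(\mathrm{Alt}(5),U)$, where $U$ has order $2$. Taking commutators with single coordinates shows that the closed normal subgroups of $M$ are the groups $M_J$ of elements supported on a set $J \subseteq \Nb$. Let $L = \mathrm{PSL}_2(\Rb)$ and let $\Gamma$ be a free subgroup of $\mathrm{PSL}_2(\Zb)$ of infinite rank. Since $\Gamma$ is Zariski dense, the Lie algebra of any closed subgroup containing $\Gamma$ is an ideal, so such a subgroup is discrete or equal to $L$. Choose a homomorphism $\theta: \Gamma \to M$ with dense image and nontrivial kernel, and let $H$ be its graph in $G = L \times M$. Then $H$ is discrete, and $G/H$ is connected because $LH$ is dense.

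For $B \in \Sub(G/H)$, the closed group $B \cap M$ is normalized by $\theta(\Gamma)$, so it has the form $M_{J(B)}$. Suppose that $B \neq G$. Then $B \cap L$ is a proper closed subgroup of the simple group $L$, and it contains $\ker\theta$. Its normalizer $\Delta$ in $L$ is thus proper and closed, and contains the projection of $B$; in particular $\Gamma \le \Delta$, so $\Delta$ is discrete. Hence $B$ lies in the closed subgroup $\Delta \times M$, in which $M$ is open. For $J \supseteq J(B)$ we have $M_JB \cap M = M_J$. It follows that $M_JB$ is closed and that $M_JB/B$ is homeomorphic to $M_{J \setminus J(B)}$.

Since $J(H) = \emptyset$, any series has consecutive terms $B < A$ with $J(B)$ finite and $J(A)$ infinite. The groups $M_JB$, for $J(B) \subseteq J \subseteq J(A)$, show that $A/B$ is not irreducible. Its closed subspace $M_{J(A)}B/B$ is neither compact nor discrete, so the same is true of $A/B$.
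\end{example}

Without transitivity, it does not help for the group and all its stabilizers to be finitely generated.

\begin{example}
\emph{The action of $\Zb$ on $X = [0,\infty)$ generated by $g(x) = x/2$ has no $\tCDI$ factorization.}

Let $\pi: X \to Y$ be the quotient by a closed invariant equivalence relation other than $X \times X$. We show that the map from $Y$ to a point cannot be the last step. Since $X$ is locally compact and $\sigma$-compact, $Y$ is Hausdorff and is the direct limit of the compact sets $\pi([0,n])$. Each compact set $C \subseteq Y$ therefore lies in one of them, so $g^kC$ lies in any given neighbourhood of $\pi(0)$ for large $k$. Hence $Y$ is not compact. It contains a compact connected set with more than one point, so it is uncountable and not discrete. For $y \neq \pi(0)$, the points $g^ky$ converge to $\pi(0)$ as $k \to +\infty$ and leave every compact set as $k \to -\infty$. Thus $\grp{g}y \cup \{\pi(0)\}$ is a countable closed invariant set. Collapsing it gives a proper nontrivial closed invariant equivalence relation on $Y$.
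\end{example}

\subsection{An open question}

Theorem~\ref{thm:iff} determines the stabilizers that guarantee a factorization, but does not decide which individual coset spaces have one. In particular, our proof of Corollary~\ref{cor:diffeo} depends on differentiability, as Theorem~\ref{thm:RSS} is false for homeomorphisms and even for bi-Lipschitz maps (see \cite{Skopenkov}).

\begin{quest}
Does every transitive group of homeomorphisms of a connected manifold admit a $\tCDI$ factorization?
\end{quest}

\end{document}
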